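# Sharp well-posedness for the time-harmonic Galbrun equation, with and without damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing well-posedness theorems for time-harmonic waves on a general steady flow require small velocity, small shear or small vorticity. We replace these assumptions by necessary and sufficient conditions.

- The damped equations of stellar oscillations are well posed in the energy space if and only if the flow is subsonic. This holds on arbitrary domains, and includes stars surrounded by vacuum.
- For axisymmetric stars the equations remain uniquely solvable under arbitrarily supersonic differential rotation.
- For subsonic open flows without damping, the causal solution operator continues meromorphically to real frequencies if and only if no streamline is trapped.
- When streamlines are trapped away from the walls and the stagnation points are not too degenerate, we determine the exact half-plane of continuation.

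## 1. Introduction

Let a steady flow in an open set $\mathcal O\subset\mathbb R^3$ have velocity $b$, density $\rho$, sound speed $c$, pressure $p$ and gravitational potential $\phi$, in a frame with angular velocity $\Omega$. Put
$$\partial_b=b\cdot\nabla,\qquad B=(\partial_jb_i)_{ij},\qquad Ru=\Omega\times u,\qquad M=\|b/c\|_{L^\infty},$$
$$\mathsf Du=\operatorname{div}u+q\cdot u,\qquad \mathsf D^*\pi=-\rho^{-1}\nabla(\rho\pi)+q\pi .$$
Galbrun's operator for the displacement $u$, with time dependence $e^{\sigma t}$, is
$$P(\sigma)u=(\sigma+\partial_b+R)^2u+\mathsf D^*(c^2\mathsf Du)+Nu .$$
The physical coefficients are
$$q=\frac{\nabla p}{\rho c^2},\qquad N=\rho^{-1}\operatorname{Hess}p-\operatorname{Hess}\phi-c^2q\otimes q, \tag{1}$$
but we allow general $q$ and $N$. Real frequencies correspond to $\sigma=-i\omega$. The damped equation of Halla and Hohage [HH] is
$$P(-i\omega)u-i\omega\gamma u=f. \tag{2}$$
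If $\rho$ is bounded, eliminating the perturbed gravitational potential adds a bounded self-adjoint operator to $N$. So (2) also covers the full equations of stellar oscillations.

### Previous results

*With damping.* Halla and Hohage [HH, Theorem 3.11] prove well-posedness of (2) under the condition
$$M^2<\frac1{1+\tan^2\theta},\qquad \tan\theta=\sup_x\frac{\lambda_{\max}(N(x))_+}{|\omega|\gamma(x)} .$$
They assume a bounded domain that is $C^{1,1}$, or convex and piecewise $C^{1,1}$, and Lipschitz $\rho,c$ bounded away from zero. If $N$ has a positive part, the admissible Mach number tends to zero with $\omega\gamma$. The extension to exterior domains [Ha] and the numerical analysis (see [HLB]) also assume bounds on the Mach number.

*Without damping.* Bonnet-Ben Dhia et al. [B+] prove a Fredholm property in two dimensions for flows with small derivatives. Bensalah, Joly and Mercier [BJM] treat Goldstein's formulation for flows whose streamlines cross the domain, under a smallness condition on the vorticity. The time-domain problem is treated in [HB].

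*Essential spectrum.* Short-wave instability criteria go back to [FV, LH], and to [LL] for stars. For incompressible flow on a torus, Vishik [Vi] computed the essential spectral radius of the evolution operator. The generator is studied in [LV, Sh]. These works do not give a Fredholm theory for the compressible time-harmonic problem.

## 2. Results

### 2.1 The damped equation

Let $H=L^2(\mathcal O,\rho\,dx)$, with inner product $(\cdot,\cdot)$. We assume:

- **(H1)** $\mathcal O$ is any open set. The functions $\rho,c>0$ are measurable, and $\rho^{\pm1},c^{\pm1}$ are locally bounded in $\mathcal O$.
- **(H2)** $b$ is a Lipschitz field on $\mathbb R^3$ whose flow $\Phi_t$ preserves $\mathcal O$, and $\operatorname{div}(\rho b)=0$ in $\mathcal O$.
- **(H3)** $q=\nabla\log m+q_1$, where $m>0$ is locally Lipschitz, and $\partial_b\log m$ and $cq_1$ are bounded.
- **(H4)** $N$ is bounded and self-adjoint on $H$, $\omega\in\mathbb R\setminus\{0\}$, and $0<\gamma_0\le\gamma\in L^\infty$.

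The media of [HH] correspond to $m=1$. For a star with $\rho,c\to0$ at its surface, take $m=\rho$. Then $\partial_b\log m=-\operatorname{div}b$, and
$$N=\nabla(\nabla p/\rho)-\operatorname{Hess}\phi+(\nabla p/\rho)\otimes(\nabla\log\rho-q).$$
So (H3) holds and $N$ is bounded if $\nabla p/\rho,\nabla\phi\in W^{1,\infty}$, and $c$ and the Schwarzschild discriminant $\nabla\log\rho-q$ are bounded.

Let $V$ be either $\{u\in H:c\mathsf Du\in H\}$ (the natural boundary condition), or the closure in that space of its compactly supported elements (the condition $\nu\cdot u=0$). The energy space is $X=\{u\in V:\partial_bu\in H\}$, with the graph norm. Here $\partial_bu=\operatorname{div}(u\otimes b)-(\operatorname{div}b)u$ in distributions. Equation (2) defines $A:X\to X'$ through
$$a(u,u')=(c\mathsf Du,c\mathsf Du')-\big((\omega+i\partial_b+iR)u,(\omega+i\partial_b+iR)u'\big)+(Nu,u')-i\omega(\gamma u,u').$$

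**Theorem 1.** *Under (H1)–(H4), $A$ is an isomorphism if and only if $M<1$. If $M\ge1$, its range is not closed.*

Rotating stars can nevertheless be treated beyond the speed of sound, at the cost of one derivative. Let $\partial_\varphi$ be the generator of rotations of vector fields about the $x_3$-axis.

**Theorem 2.** *Let $b=b_0+\varpi(x)\,e_3\times x$ with $\varpi\in L^\infty$ real. Assume that (H1)–(H4) hold for $b_0$, that $\|b_0/c\|_\infty<1$, and that $\mathcal O$ and all coefficients are invariant under rotations about the $x_3$-axis. Then for every $f\in H$ with $\partial_\varphi f\in H$, equation (2) has exactly one solution $u\in X$, and*
$$\|u\|\le(|\omega|\gamma_0)^{-1}\|f\|,\qquad \|u\|_X\le C(\|f\|+\|\partial_\varphi f\|).$$

Here $M$ may be infinite, as it is when a vacuum boundary rotates differentially.

### 2.2 The undamped equation

We now consider open flows, under the following assumptions.

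- **(G1)** $\mathcal O$ is connected and smooth, and is of one of two types. Either it contains $\{|x|\ge r_0\}$, and we put $r=|x|$. Or it is a duct, and we put $r=|x_1|$. In a duct, $\mathcal O\cap\{r\le r_0\}$ is bounded and $\mathcal O\cap\{\pm x_1\ge r_0\}$ are half-cylinders with bounded cross-sections.
- **(G2)** $b,\log\rho,\log c,q$ and the complex matrix $N$ are smooth on $\mathbb R^3$ and bounded with all derivatives. In $\mathcal O$ we have $\operatorname{div}(\rho b)=0$ and $M<1$, and $\nu\cdot b=0$ on $\partial\mathcal O$.
- **(G3)** For $r\ge r_0$ we have $b=\beta(x)e_1$ with $\inf\beta>0$.

The space $X$ now carries the condition $\nu\cdot u=0$. Equations are tested against elements of $X$ with bounded support. The subscripts "loc" and "comp" refer to bounded subsets of $\overline{\mathcal O}$. We treat two conditions at infinity.

**(U) Exact radiation condition.** Here $\Omega=0$, and on each end $q=0$, $N=0$ and $\beta,\rho,c$ are constant. The thresholds are $\omega_0=0$ and, in a duct, $\omega_j=\sqrt{(c^2-\beta^2)\mu_j}$, where $\mu_j$ runs over the Neumann eigenvalues of the cross-sections. Put $W=0$ and
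$$\mathcal Z=\mathbb C\setminus\bigcup_j\big(\pm i\omega_j+(-\infty,0]\big).$$
A solution is *outgoing* if, for large $r$, it agrees with a field radiated by a compactly supported source in the uniform flow. Section 6 gives the precise definition.

**(A) Absorbing layer.** The ends may be sheared and stratified. In $P$ we replace $\sigma$ by $\sigma+W(x)$. The function $W\ge0$ is smooth, vanishes for $r\le r_0$, and equals a constant $W_\infty>\lambda_0$ for large $r$. The number $\lambda_0$, defined in Section 4, depends only on the background. Put $\mathcal Z=\{\operatorname{Re}\sigma>\lambda_0-W_\infty\}$. *Outgoing* means $u\in X$.

For large $\operatorname{Re}\sigma$, the equation $P(\sigma)u=f\in L^2$ has a unique solution $u=\mathcal R(\sigma)f\in X$ (Section 4). This is the causal solution. We say that $\mathcal R$ *continues* to a connected open set if it extends there meromorphically as a map $L^2_{\rm comp}\to X_{\rm loc}$, with principal parts of finite rank.

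Call $\sigma$ *singular* if there are $u_n\in C_c^\infty(\mathcal O)$, supported in a fixed bounded set, with
$$\|u_n\|_{L^2}=1,\qquad u_n\rightharpoonup0\text{ in }X,\qquad P(\sigma)u_n\to0\text{ in }L^2 .$$
At such a point no boundary or radiation condition gives a Fredholm problem in the energy space. Nor can $\mathcal R$ continue to it. Indeed, with $\mathcal R_j$ the Laurent coefficients, the identity $\mathcal RPu_n=u_n$ would give
$$u_n=\mathcal R_0P(\sigma)u_n+\mathcal R_{-1}P'(\sigma)u_n+\mathcal R_{-2}u_n\to0 .$$

The *trapped set* $K\subset\overline{\mathcal O}$ is the union of all bounded complete streamlines, including stagnation points. Let
$$\Sigma=\{(x,\xi)\in\overline{\mathcal O}\times(\mathbb R^3\setminus0):b(x)\cdot\xi=0\}/\mathbb R_+,$$
and let $\Sigma_K$ be its part over $K$. Write $\Pi_\xi$ for the orthogonal projection onto $\xi^\perp$. On $\Sigma$ consider the system
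$$\dot x=b,\qquad\dot\xi=-B^T\xi,\qquad \xi\cdot y=0,\qquad\Pi_\xi\big[(\tfrac d{dt}+R)^2y+Ny\big]=0. \tag{3}$$
For a compact invariant set $\Gamma\subset\Sigma$ put
$$\gamma(\Gamma)=\lim_{t\to\infty}t^{-1}\log\sup|(y,\dot y)(t)| .$$
The supremum is over solutions starting over $\Gamma$ with $|(y,\dot y)(0)|=1$, and the limit exists by submultiplicativity. Set $\gamma_*=\gamma(\Sigma_K)$, with $\gamma_*=-\infty$ if $K=\emptyset$.

**Theorem 3.** *Assume (G1)–(G3) and either (U) or (A).*

1. *If $K=\emptyset$, then $\mathcal R$ continues to $\mathcal Z$. Outside a discrete subset of $\mathcal Z$, the equation $P(\sigma)u=f\in L^2_{\rm comp}$ has exactly one outgoing solution, and it depends continuously on $f$.*
2. *If $K\ne\emptyset$, there is $\gamma_\circ\in[0,\gamma_*]$ such that the whole line $\operatorname{Re}\sigma=\gamma_\circ$ is singular. Hence $\mathcal R$ cannot be continued to any real frequency.*
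3. *If $K\cap\partial\mathcal O=\emptyset$, the conclusions of part 1 hold on $\mathcal Z\cap\{\operatorname{Re}\sigma>\gamma_*\}$.*
4. *If $K\neq\emptyset$ and $\operatorname{rank}B\ge2$ at all stagnation points, then every closed segment of length $\|B\|_\infty$ on the line $\operatorname{Re}\sigma=\gamma_*$ contains a singular point.*

Part 1 places no restriction on the size of the shear, the vorticity or the stratification. Parts 3 and 4 identify $\gamma_*$ as the critical damping for the model $\omega\mapsto\omega+i\gamma$ of [GB], which [HH] does not analyze. When $K$ meets the wall, parts 2 and 4 still apply, but we do not determine the exact threshold.

## 3. Proofs of Theorems 1 and 2

As in [HH], we split $u$ into two parts and reverse the sign of one of them. The new ingredient is the splitting. It comes from Cartan's homotopy formula along the streamlines, and needs neither elliptic regularity nor compactness.

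Put $\mathsf D_0u=m^{-1}\operatorname{div}(mu)$. By (H3), for $\lambda\ge1$ the expression
$$\|u\|_\lambda^2=\|c\mathsf D_0u\|^2+\|\partial_bu\|^2+\lambda^2\|u\|^2$$
defines an equivalent norm on $X$. Constants below do not depend on $\lambda$.

**Lemma 4.** *Let $M<\kappa<1$. For all large $\lambda$ and every $u\in V$ there is $v\in X$ with*
$$\mathsf D_0v=\mathsf D_0u,\qquad\|\partial_bv\|^2+\lambda^2\|v\|^2\le\kappa^2\|c\mathsf D_0u\|^2+C\lambda^2\|u\|^2. \tag{4}$$

*Proof.* Since $\operatorname{div}(\rho b)=0$, the flow preserves $\rho\,dx$. So $u\mapsto u\circ\Phi_t$ is a unitary group on $H$, and its skew-adjoint generator acts as $\partial_b$. Define $\mathcal T_t$ by
$$(m\,\mathcal T_tu)\circ\Phi_t=m\,D\Phi_t\,u/\det D\Phi_t .$$
By the variational equation for $D\Phi_t$, this group has generator $-(\partial_b+F)$, where
$$F=\operatorname{div}b+\partial_b\log m-B$$
is bounded. For $\varphi\in C_c^\infty(\mathcal O)$ and $\varphi_t=\varphi\circ\Phi_t$, a change of variables gives
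$$\int m\,\mathcal T_tu\cdot\nabla\varphi=\int m\,u\cdot\nabla\varphi_t .$$

Let $g=\lambda u+b\,\mathsf D_0u\in H$, with $\lambda>\|F\|$, and set
$$v_\tau=e^{-\lambda\tau}\mathcal T_\tau u+\int_0^\tau e^{-\lambda t}\mathcal T_tg\,dt,\qquad v=\lim_{\tau\to\infty}v_\tau=(\lambda+\partial_b+F)^{-1}g .$$
Using $b\cdot\nabla\varphi_t=\partial_t\varphi_t$, we find
$$\int m\,v_\tau\cdot\nabla\varphi=\int m\,\mathsf D_0u\,\Big(-e^{-\lambda\tau}\varphi_\tau+\int_0^\tau\partial_t(e^{-\lambda t}\varphi_t)\,dt\Big)=-\int m\,(\mathsf D_0u)\,\varphi .$$
Thus $\mathsf D_0v_\tau=\mathsf D_0u=\mathsf D_0v$. If $u$ has compact support, so does $v_\tau$. The map $u\mapsto v$ is continuous in the graph norm of $c\mathsf D_0$. Hence $v\in V$ for either choice of $V$.

Let $n^2=\|\partial_bv\|^2+\lambda^2\|v\|^2$. By skew-adjointness,
$$n=\|(\lambda+\partial_b)v\|\le\lambda\|u\|+M\|c\mathsf D_0u\|+\lambda^{-1}\|F\|\,n .$$
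For large $\lambda$, Young's inequality gives (4). ∎

**Sufficiency in Theorem 1.** Let
$$a_0(u,u')=(c\mathsf D_0u,c\mathsf D_0u')-(\partial_bu,\partial_bu').$$
Every term of $a-a_0$ has an undifferentiated factor, so
$$|(a-a_0)(u,u')|\le C\lambda^{-1}\|u\|_\lambda\|u'\|_\lambda. \tag{5}$$
Given $u\in X$, take $v$ from Lemma 4, and put $w=u-v$ and $u'=v-w$. Then $\|u'\|_\lambda\le C\|u\|_\lambda$. For some $\delta>0$, (4) gives
$$\operatorname{Re}a_0(u,u')=\|c\mathsf D_0u\|^2-\|\partial_bv\|^2+\|\partial_bw\|^2\ge\delta\|u\|_\lambda^2-C\lambda^2\|u\|^2 .$$
Fix $\lambda$ so large that (5) can be absorbed. Then
$$\|u\|_\lambda^2\le C|a(u,u')|+C\lambda^2\|u\|^2,\qquad|\omega|\gamma_0\|u\|^2\le|\operatorname{Im}a(u,u)|. \tag{6}$$
Together these give $\|u\|_X\le C_\lambda\|Au\|_{X'}$. The second inequality also shows that the adjoint of $A$ is injective. So $A$ is an isomorphism.

*Remark.* This argument uses only (4). It therefore also gives well-posedness for all $M<1$ under the hypotheses of [HH, Theorem 3.11], where $b$ need not be Lipschitz. Take for $v$ the gradient part of the classical Helmholtz decomposition of $u$, so that $\|v\|\le C\|u\|$. By [HH, Theorem 3.5], $\|c\nabla v\|^2-\|c\operatorname{div}v\|^2$ is a compact form. Ehrling's lemma then yields (4).

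**Necessity in Theorem 1.** Let $M\ge1$ and $0<\varepsilon<1$. Choose a Lebesgue point $x_0$ of $\rho$ and $c$ at which $|b|>(1-\varepsilon)c$. Choose a unit vector $\xi$ such that $\beta=b\cdot\xi$ equals $\min(|b|,c)$ at $x_0$. Work in a small ball around $x_0$ on which $\beta$ is bounded below, and put $e_k=e^{ik\xi\cdot x}$.

For every bounded sequence $u_k'\in X$ and every $g\in L^2$ supported in this ball,
$$\int ge_k\,\overline{u_k'}\,dx\to0,\qquad\int ge_k\,\overline{(\xi\cdot\partial_bu_k'-\beta\,\mathsf Du_k')}\,dx\to0. \tag{7}$$
To prove this we may assume $g$ smooth, by density. The first limit follows from $e_k=(ik\beta)^{-1}\partial_be_k$ and an integration by parts. In the second, integrate by parts. The terms of order $k$ cancel, and the first limit applies to the rest.

Now let $u_k=k^{-1}\chi e_k\xi$, with $\chi$ a cutoff in the ball. By (7),
$$a(u_k,u_k')=i\int\rho\chi e_k(c^2-\beta^2)\,\overline{\mathsf Du_k'}\,dx+o(1).$$
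Since $\|u_k\|_X\ge\|c\chi\|+o(1)$, we obtain
$$\limsup_k\frac{\|Au_k\|_{X'}}{\|u_k\|_X}\le\frac{\|\chi(c^2-\beta^2)/c\|}{\|c\chi\|}.$$
As $\chi$ concentrates at $x_0$, the right side tends to a number at most $2\varepsilon$. So $A$ is not bounded below. It is injective by the second inequality in (6), so its range is not closed. ∎

**Proof of Theorem 2.** Rotations act unitarily on $H$ and $X$ and preserve $a$. The problem therefore splits orthogonally over the spaces $H_n=\{u:\partial_\varphi u=inu\}$. On $H_n$,
$$\partial_bu=\partial_{b_0}u+\varpi\,(inu+e_3\times u).$$
Define $a_0$ and $\|\cdot\|_\lambda$ with $b_0$. The map $u\mapsto v$ of Lemma 4 commutes with rotations. For $\lambda\ge1+|n|$, inequality (5) holds on $X\cap H_n$ with $C$ replaced by $C(1+|n|)$.

Hence (6) holds on $X\cap H_n$ with $\lambda=C_1(1+|n|)$, uniformly in $n$. Each mode has a unique solution $u_n$, and
$$\|u_n\|\le(|\omega|\gamma_0)^{-1}\|f_n\|,\qquad\|u_n\|_X\le C\|u_n\|_\lambda\le C(1+|n|)\|f_n\|.$$
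Summing over $n$ proves the theorem. ∎

## 4. A first-order system

Assume (G1)–(G3) from now on. In Sections 4–6 the $L^2$ product $\langle\cdot,\cdot\rangle$ is unweighted.

We will use the following *no-return property*. From a point with $r\ge r_0$ and $x_1\ge0$, the forward streamline is a straight line along which $r$ increases to infinity. For $x_1\le0$ the same holds backward. In particular $K$ is a compact subset of $\{r<r_0\}$.

Put $d=\sigma+W+\partial_b$ and
$$U=(h,v,u),\qquad h=-c\,\mathsf Du,\qquad v=(d-B)u. \tag{8}$$
Direct computation (compare [HB]) gives
$$\mathsf Dv=d\,\mathsf Du-\eta\cdot u,\qquad(d+R)^2u+Nu=dv+(B+2R)v+\tilde Nu, \tag{9}$$
where
$$\eta=\nabla\operatorname{div}b+\partial_bq+B^Tq-\nabla W,\qquad\tilde N=N+R^2+\partial_bB+(B+2R)B.$$
Thus $P(\sigma)u=f$ becomes $(\sigma+L)U=(0,f,0)$, with
$$LU=(\partial_b+W)U+(c\operatorname{div}v,\ \nabla(ch),\ 0)+EU,$$
$$EU=\big(-(\partial_b\log c)h+cq\cdot v+c\eta\cdot u,\ \ c(\nabla\log\rho-q)h+(B+2R)v+\tilde Nu,\ \ -v-Bu\big).$$

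Let $\mathcal D$ be the closure, in the graph norm of $L$, of the fields in $C_c^\infty(\overline{\mathcal O})$ with $\nu\cdot v=0$. The system is symmetric. Its boundary matrix has constant rank two, and the boundary condition is maximal conservative. By the theorem that weak solutions are strong [Ra], $\mathcal D$ consists of all $U\in L^2$ with $LU\in L^2$ that satisfy the boundary condition weakly.

Put $S=E+E^*-\operatorname{div}b$. For $U\in\mathcal D$ and real $\theta$, bounded with its gradient,
$$2\operatorname{Re}\langle LU,\theta U\rangle=\int\big(\theta\,U^*(2W+S)U-(\partial_b\theta)|U|^2\big)-2\operatorname{Re}\int ch\,\bar v\cdot\nabla\theta. \tag{10}$$
Define $\lambda_0=\frac12\sup|S|$, computed with $W=0$. Apply (10) with $\theta=1$ to $L$ and to its adjoint. It follows that $\sigma+L:\mathcal D\to L^2$ is invertible for large $\operatorname{Re}\sigma$, with inverse of norm $O(1/\operatorname{Re}\sigma)$ on $L^2$.

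**Lemma 5.** *For $U\in\mathcal D$,*
$$\|h\|_{H^1}+\|\operatorname{div}v\|+\|\partial_bv\|+\|\partial_bu\|\le C(\|LU\|+\|U\|).$$

*Proof.* We may assume that $U$ is smooth. Put $\pi=ch$. The fields
$$F=\partial_bv+\nabla\pi,\qquad G=c^{-2}\partial_b\pi+\operatorname{div}v$$
are bounded in $L^2$ by the right side. We have
$$F-bG=\nabla\pi-c^{-2}b\,\partial_b\pi+\operatorname{curl}(v\times b)+(B-\operatorname{div}b)v .$$
Both $v$ and $b$ are tangential, so $\nu\times(v\times b)=0$ on $\partial\mathcal O$. Hence the curl is orthogonal to $\nabla\pi$. Pairing with $\nabla\pi$ gives
$$(1-M^2)\|\nabla\pi\|\le C(\|F\|+\|G\|+\|v\|).$$
The other terms are then read off from $LU$. ∎

**Equivalence with Galbrun's equation.** Extend all fields by zero to $\mathbb R^3$. This commutes with $\partial_b$, because $b$ is tangential. It commutes with $\operatorname{div}$ exactly for fields with zero normal trace. Put
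$$\mathcal C(U)=h/c+\mathsf Du\in H^{-1}_{\rm loc}(\mathbb R^3).$$
Thus $\mathcal C(U)=0$ means that $h=-c\mathsf Du$ and $\nu\cdot u=0$.

If $u\in X$ solves $P(\sigma)u=f$, then (9) shows that $U$ solves the system weakly, including the boundary condition. So $U\in\mathcal D$.

Conversely, let $U\in\mathcal D$ solve $(\sigma+L)U=(0,f,0)$. The first and third equations, together with (9), give $d\,\mathcal C(U)=0$ in $\mathbb R^3$. The operator $\partial_b+W$ generates a group on $H^{-1}(\mathbb R^3)$, so $d$ is injective there for large $\operatorname{Re}\sigma$. For such $\sigma$ we get $\mathcal C(U)=0$, and $u\in X$ solves $P(\sigma)u=f$. This defines $\mathcal R(\sigma)$. The identity $\mathcal C(U)=0$ persists under analytic continuation in $\sigma$.

**Damping the constraint.** Suppose that $K\cap\partial\mathcal O=\emptyset$. Choose a real $\psi\in C_c^\infty(\mathcal O\cap\{r<r_0\})$ equal to one near $K$, with $\psi=0$ if $K=\emptyset$. With $\Lambda=\|B\|_\infty$, put
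$$L'=L+Z,\qquad ZU=\big(0,\,0,\,-\Lambda\psi\nabla(1-\Delta)^{-1}\psi\,\mathcal C(U)\big).$$
The operator $Z$ is pseudodifferential of order zero. Its principal symbol is $\Lambda\psi^2\,\xi\otimes\xi/|\xi|^2\ge0$, acting on $u$. Since $ZU=0$ whenever $\mathcal C(U)=0$, it suffices to continue $(\sigma+L')^{-1}$.

## 5. The problem with an absorbing layer

**Lemma 6.** *Let $\operatorname{Re}\sigma>\lambda_0-W_\infty$ and let $F\subset\overline{\mathcal O}$ be compact. Suppose that $U_n\rightharpoonup0$ in $\mathcal D$ and $(\sigma+L')U_n\to0$ in $L^2(\mathcal O\setminus F)$. If the backward streamline of $x$ is unbounded and avoids $F$, then $U_n\to0$ in $L^2$ near $x$. This holds also when $W=0$.*

*Proof.* By Lemma 5 and Rellich's theorem, $h_n\to0$ in $L^2_{\rm loc}$. Let $\mathfrak m$ be any vague limit of $|U_n|^2dx$. It is a finite measure on $\overline{\mathcal O}$.

Choose a smooth scalar function $g\le2\operatorname{Re}\sigma+2W+S$ that is a positive constant for large $r$. Let $0\le\theta\in C_c^\infty(\overline{\mathcal O}\setminus F)$. Gårding's inequality gives $\liminf\operatorname{Re}\langle ZU_n,\theta U_n\rangle\ge0$. So (10) implies
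$$\int(\partial_b\theta-g\theta)\,d\mathfrak m\ge0 .$$
Take $\theta$ supported close to $x$, and put
$$\theta_t=(\theta\circ\Phi_t)\exp\Big(-\int_0^tg\circ\Phi_s\,ds\Big).$$
Then $\partial_t\theta_t=(\partial_b-g)\theta_t$, and the supports of $\theta_t$ avoid $F$ for $t\geq0$. Hence $\int\theta\,d\mathfrak m\le\int\theta_t\,d\mathfrak m$.

By the no-return property, the $\theta_t$ are uniformly bounded and their supports leave every bounded set. So $\int\theta\,d\mathfrak m=0$. ∎

**Proposition 7.** *In case (A), suppose that $K\cap\partial\mathcal O=\emptyset$. Then $\sigma+L':\mathcal D\to L^2$ is Fredholm of index zero for $\operatorname{Re}\sigma>\max(\lambda_0-W_\infty,\gamma_*)$. Its inverse is meromorphic there, with principal parts of finite rank.*

*Proof.* We show that $U_n\rightharpoonup0$ in $\mathcal D$ and $(\sigma+L')U_n\to0$ imply $U_n\to0$ in $L^2$, and hence in $\mathcal D$. The operator is then semi-Fredholm on the half-plane. It is invertible for large $\operatorname{Re}\sigma$, so constancy of the index and the analytic Fredholm theorem give the result.

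*Step 1: reduction to a neighborhood of the trapped streamlines.* In (10), take $\theta$ equal to zero for $r\le\ell$ and to one for $r\ge2\ell$, with gradient $O(1/\ell)$. This gives
$$\limsup_n\|U_n\|^2_{L^2(r\ge2\ell)}\le C/\ell .$$
So local convergence suffices.

By Lemma 6, $U_n\to0$ locally outside the closed set $K_-$ of points with bounded backward streamline. Such a streamline accumulates in $K$. If $K=\emptyset$, we are done. Otherwise $K_-\subset\mathcal O$, because $\partial\mathcal O$ is invariant and disjoint from $K$.

*Step 2: a transport identity.* Let $Y_n=(v_n,u_n)$. Along a subsequence, $Y_n$ has a microlocal defect measure $\mathfrak M$ [Ge]. This is a nonnegative matrix-valued measure on $\mathcal O\times S^2$ such that
$$\langle\operatorname{Op}(\Theta)Y_n,Y_n\rangle\to\int\operatorname{tr}(\Theta\,d\mathfrak M)$$
for compactly supported operators of order zero with principal symbol $\Theta$. We must show that $\mathfrak M=0$.

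By Lemma 5, $\partial_bY_n$ and $\operatorname{div}v_n$ are bounded in $L^2$. Therefore $\mathfrak M$ is supported in the part of $\Sigma$ over $K_-$, and its range lies in the bundle $\mathcal E=\{(v,u):\xi\cdot v=0\}$.

Since $h_n\to0$ locally, the last two equations of the system read
$$(d+\operatorname{Op}(E_0))Y_n+(\nabla(ch_n),0)\to0\quad\text{in }L^2_{\rm loc},$$
$$E_0(v,u)=\big((B+2R)v+\tilde Nu,\ -v-Bu+\Lambda\psi^2|\xi|^{-2}(\xi\cdot u)\xi\big).$$
Let $\Theta$ be Hermitian with $\Theta(\xi,0)^T=0$. Such symbols are the same as Hermitian forms on $\mathcal E$. The operator $\operatorname{Op}(\Theta)(\nabla,0)^T$ has order zero, so the pressure term disappears in the limit when we pair with $\operatorname{Op}(\Theta)Y_n$. Taking real parts yields
$$\int\operatorname{tr}\big[(\mathcal X\Theta-\Theta E_0-E_0^*\Theta-g_0\Theta)\,d\mathfrak M\big]=0. \tag{11}$$
Here $\mathcal X=b\cdot\partial_x-B^T\xi\cdot\partial_\xi$ and $g_0=2\operatorname{Re}\sigma+2W-\operatorname{div}b$.

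Let $z(t)$ be the orbit of $z=(x,\xi)$ under $\mathcal X$. Let $C_t(z)$ be the solution operator on $\mathcal E$ of
$$\dot Y=-E_0Y+\alpha\,(\xi,0),$$
where the scalar $\alpha$ is determined by $\xi\cdot v=0$. Put
$$\Theta_t(z)=e^{-\int_0^tg_0(x(s))ds}\,C_t(z)^*\,\Theta(z(t))\,C_t(z).$$
As a form on $\mathcal E$, the derivative $\partial_t\Theta_t$ is the expression in (11) applied to $\Theta_t$. Hence
$$\int\operatorname{tr}(\Theta\,d\mathfrak M)=\int\operatorname{tr}(\Theta_t\,d\mathfrak M). \tag{12}$$

*Step 3: growth of $C_t$.* Over $\Sigma_K$ we have $\frac d{dt}(\xi\cdot u)=-\Lambda\,\xi\cdot u$. On the invariant subbundle $\xi\cdot u=0$, the equation for $Y$ is (3) with $y=u$, by (9). On the quotient, $|\xi\cdot u|/|\xi|$ is nonincreasing because $\Lambda=\|B\|_\infty$. Since $\gamma_*\ge0$ (Lemma 9 below), $C_t$ has growth rate $\gamma_*$ over $\Sigma_K$.

Fix $\gamma_*<\gamma'<\operatorname{Re}\sigma$. For some $T$ we have $\|C_T\|<e^{\gamma'T}$ on $\Sigma_K$, and hence on a neighborhood of it.

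Let $\Theta$ be supported in $\{r\le\ell\}$ with $\ell\ge r_0$. Let $\Gamma_\ell\subset\Sigma$ be the compact set of points whose past stays in $\{r\le\ell\}$. Its backward images decrease to $\Sigma_K$, so they lie in that neighborhood after a fixed time. Consequently
$$\|C_t(z)\|\le Ce^{\gamma't}\quad\text{whenever }z(t)\in\Gamma_\ell .$$
If $z\in\operatorname{supp}\mathfrak M$ and $z(t)\in\operatorname{supp}\Theta$, then $z(t)\in\Gamma_\ell$ by the no-return property. Also $W\geq 0$, and $\exp\int_0^t\operatorname{div}b=\rho(x)/\rho(x(t))$ is bounded. The right side of (12) is therefore $O(e^{2(\gamma'-\operatorname{Re}\sigma)t})$. Letting $t\to\infty$ gives $\mathfrak M=0$. ∎

Together with Section 4, this proves parts 1 and 3 of Theorem 3 in case (A).

## 6. The exact radiation condition

Assume (U). Let $\mathcal O_0$ be $\mathbb R^3$, or the disjoint union of the two straight ducts that extend the ends. Regard $\mathcal O\cap\{r>r_0\}$ as a subset of $\mathcal O_0$. Let $L_0$ be the operator of the uniform flow on $\mathcal O_0$.

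**Lemma 8.** *The resolvent $G_0(\sigma)=(\sigma+L_0)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ extends holomorphically to $\mathcal Z$.*

*Proof. Whole space.* In the frame moving with the fluid, the evolution is
$$h_t=-c\operatorname{div}v,\qquad v_t=-c\nabla h,\qquad u_t=v .$$
Use Huygens' principle and the fact that $\cos(ct\sqrt{-\Delta})(-\Delta)^{-1}$ has kernel $1_{|z|>ct}/(4\pi|z|)$. They show that, for $0<|z|<ct$, the kernel of the evolution equals that of
$$h=0,\qquad v=-\nabla\Delta^{-1}\operatorname{div}v_0,\qquad u=tv+c^{-1}\nabla\Delta^{-1}h_0 .$$
In the fixed frame $z=x-x'-t\beta e_1$. For bounded $x,x'$ and $t\ge T$, with $T$ large, we have $0<|z|<ct$, because $0<\beta<c$. The kernel is then a convergent power series in $1/t$, bounded for complex $|t|\ge T$.

Write $G_0(\sigma)=\int_0^\infty e^{-\sigma t}e^{-tL_0}dt$. The integral over $[0,T]$ is entire. Rotating the remaining ray to $T+e^{i\alpha}\mathbb R_+$, with $|\alpha|<\pi/2$, continues it to $\mathbb C\setminus(-\infty,0]$.

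*Straight duct.* Expand $h,v_1,u_1$ in Neumann eigenfunctions of the cross-section. Expand the transverse parts of $v,u$ in the gradients of these eigenfunctions, plus a solenoidal remainder. This reduces $L_0$. Replace $\partial_1$ by $\zeta$, so that $d=\sigma+\beta\zeta$. In mode $j$, the solution with data $(f_0,f,g)$ is
$$h=\frac{df_0-c\operatorname{div}f}{d^2-c^2\zeta^2+c^2\mu_j},\qquad v=\frac{f-c\nabla h}d,\qquad u=\frac{v+g}d .$$
On the solenoidal part the same formulas hold with $h=0$.

Let $|\sigma|<k$ and $0\le\operatorname{Re}\zeta\le\tau:=(k+1)/\beta$. Since $\beta<c$, the first denominator has modulus at least $\delta(|\zeta|^2+\mu_j)$ for all $j\ge j(k)$. On the line $\operatorname{Re}\zeta=\tau$ we also have $|d|\ge1$. So on these modes and on the solenoidal part, the formulas define a holomorphic family of bounded operators on $e^{\tau x_1}L^2$. By a contour shift, it agrees with $G_0$ on $L^2_{\rm comp}$ when $\operatorname{Re}\sigma>0$.

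Each of the finitely many other modes is a system of ordinary differential equations with constant coefficients. Its Green's matrix is a sum of residues at
$$\zeta=-\frac\sigma\beta,\qquad\zeta=\frac{\beta\sigma\pm c\sqrt{\sigma^2+\omega_j^2}}{c^2-\beta^2}.$$
These roots are holomorphic on $\mathcal Z$. They can coincide in $\mathcal Z$ only for real $\sigma>0$, where the resolvent is holomorphic anyway. ∎

We call $u\in X_{\rm loc}$ *outgoing* if the field $U$ in (8) equals $G_0(\sigma)F$ for large $r$, for some $F\in L^2_{\rm comp}(\mathcal O_0)$.

We now glue resolvents, in the manner of Datchev and Vasy [DV]. For $j=1,2,3$, let $\chi_j$ be a smooth cutoff equal to one for $r\le r_0+2j$ and to zero for $r\ge r_0+2j+1$. Let $G_1(\sigma)$ be the inverse from Proposition 7 for an auxiliary layer $W$ that vanishes near $\operatorname{supp}\chi_3$. Its height $W_\infty$ can be taken as large as we wish. Put
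$$Q=\chi_3G_1\chi_2+(1-\chi_1)G_0(1-\chi_2).$$
Then $(\sigma+L')Q=I+T$, where
$$T=T_0+T_1,\qquad T_0=-[L,\chi_1]G_0(1-\chi_2),\qquad T_1=[L,\chi_3]G_1\chi_2 .$$
The commutators are multiplication operators with bounded support, so $T$ acts on $L^2(\{r\le\ell\})$ for large $\ell$. By the supports, $T_0^2=T_1^2=0$. Hence
$$T^3=T_0T_1T_0+T_1T_0T_1 .$$

We claim that $T_0T_1=-[L,\chi_1]G_0[L,\chi_3]G_1\chi_2$ is compact. Using a partition of unity in $x_1$, write $[L,\chi_3]=J_++J_-$, with $J_\pm$ supported in $\{\pm x_1\ge-\frac12\}$.

- Backward streamlines from $\operatorname{supp}J_-$ are straight lines that avoid $\operatorname{supp}\chi_2$.
- Forward streamlines from $\operatorname{supp}J_+$ are straight lines that avoid $\operatorname{supp}\nabla\chi_1$.

For large $\operatorname{Re}\sigma$, apply Lemma 6 in $\mathcal O$ and in $\mathcal O_0$. It shows that $J_-G_1\chi_2$ and $[L,\chi_1]G_0J_+$ map weakly null sequences to null sequences. So both are compact. Compactness persists under analytic continuation, which proves the claim.

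Thus $T^3$ is a compact meromorphic family with principal parts of finite rank, and $\|T\|<1$ for large $\operatorname{Re}\sigma$. By the meromorphic Fredholm theorem [RV],
$$(I+T)^{-1}=(I-T+T^2)(I+T^3)^{-1}$$
is meromorphic with principal parts of finite rank. Since $T$ maps into functions with a fixed bounded support, the poles lie in a discrete set independent of $\ell$. Letting $W_\infty\to\infty$, we see that $G=Q(I+T)^{-1}$ continues $(\sigma+L')^{-1}$ to $\mathcal Z\cap\{\operatorname{Re}\sigma>\gamma_*\}$.

By Section 4, the last component of $G(\sigma)(0,f,0)$ continues $\mathcal R(\sigma)f$ and solves Galbrun's equation. By the form of $Q$, it is outgoing.

For uniqueness, consider fields
$$U(\sigma)=U_c+(1-\chi_1)G_0(\sigma)F,$$
with $U_c\in\mathcal D$ and $F\in L^2$ of bounded support. Then $(\sigma+L')U(\sigma)$ has bounded support. The identity $G(\sigma)(\sigma+L')U(\sigma)=U(\sigma)$ holds for large $\operatorname{Re}\sigma$, and hence everywhere off the poles. Every outgoing solution has this form, so it is determined by its source. This proves parts 1 and 3 of Theorem 3. ∎

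## 7. Singular frequencies

**Lemma 9.** *Let $\Gamma\subset\Sigma_K$ be compact, invariant and nonempty. Then $\gamma(\Gamma)\ge0$. Moreover, (3) has a nonzero solution over $\Gamma$ for which $e^{-\gamma(\Gamma)t}|(y,\dot y)|$ is bounded on $\mathbb R$.*

*Proof.* Express $y$ in a real orthonormal frame $f_1,f_2$ of $\xi^\perp$ with $\Pi_\xi\dot f_j=0$. The equation becomes
$$\ddot{\mathbf y}+2J\dot{\mathbf y}+N'\mathbf y=0,$$
with uniformly bounded coefficients and with $J_{ij}=f_i\cdot Rf_j$ skew. By Liouville's formula the fundamental matrix has determinant one. So $\gamma:=\gamma(\Gamma)\ge0$.

The second statement is a version of Mañé's lemma (compare [Sh]). Fix $\varepsilon>0$. By submultiplicativity, for each $\tau>0$ there is a solution for which $n(t)=e^{-\gamma t}|(y,\dot y)(t)|$ satisfies $n(0)=1$ and $n(\tau)\ge1$. Also $n(t)\le C_\varepsilon e^{\varepsilon t/2}$ for $t\ge0$.

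Let $t_*$ maximize $n(t)e^{-\varepsilon|t-\tau|}$ on $t\ge0$. The maximum is at least one, so $t_*\to\infty$ as $\tau\to\infty$. Moreover
$$n(t)\le n(t_*)e^{\varepsilon|t-t_*|}\quad\text{for }t\ge0 .$$
Shift $t_*$ to zero and normalize. By compactness we may let $\tau\to\infty$ and then $\varepsilon\to0$. The limit is the required solution. ∎

Call $z\in\Sigma_K$ *accessible* if it is a limit of points $(x',\xi')\in\Sigma$ with $x'\in\mathcal O$ and $b(x')\ne0$. Call it *strongly accessible* if, in addition, the streamlines through these $x'$ are not closed.

**Lemma 10.** *Let $z$ be accessible. Suppose that (3) has a nonzero solution along the orbit of $z$ with $e^{-\gamma t}|(y,\dot y)|$ bounded on $\mathbb R$. Then every closed interval $I$ of length $\|B\|_\infty$ contains an $\omega$ such that $\gamma-i\omega$ is singular. If $z$ is strongly accessible, this holds for every real $\omega$.*

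*Proof. Step 1: an approximate amplitude.* Let
$$\mathcal P=\Pi_\xi\big[(\gamma+\tfrac d{dt}+R)^2+N\big],$$
acting on fields normal to $\xi$. In the frame of Lemma 9 it is $d^2/dt^2$ plus terms of lower order with bounded coefficients. So $\|\dot y\|\le C(\|\mathcal Py\|+\|y\|)$ on $H^2(\mathbb R)$.

The function $y_\delta=e^{-\gamma t}y/\cosh\delta t$ lies in $H^2$, and $|\mathcal Py_\delta|\le C\delta(|y_\delta|+|\dot y_\delta|)$. Hence $\|\mathcal Py_\delta\|\le C\delta\|y_\delta\|$ for small $\delta$.

Given $\varepsilon>0$, approximation in $H^2$ now provides a smooth $\tilde y\perp\xi$, supported in a bounded open interval $I_0$, with
$$\|\tilde y\|=1,\qquad\|\mathcal P\tilde y\|<\varepsilon,\qquad\|\dot{\tilde y}\|\le C .$$
Here $C$ does not depend on $\varepsilon$. By continuity, such a function also exists along the orbit of a nearby point $(x',\xi')$ as in the definition of accessibility. This orbit segment lies in $\{r<r_0\}$, where $W=0$.

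*Step 2: a wave packet on a tube.* Let $\Delta$ be a small disc through $x'$ transverse to $b$. The map $\Psi(s,x)=\Phi_s(x)$ is a local diffeomorphism from $I_0\times\Delta$ into $\mathcal O$. Pull everything back by $\Psi$. Then $\partial_b=\partial_s$, and the measure $\rho\,dx$ is invariant under translation in $s$. We use this measure for the norms.

The phase $\varphi(s,x)=\xi'\cdot(x-x')$ satisfies $\partial_b\varphi=0$. Since $b(x')\cdot\xi'=0$, we have $\nabla\varphi=\xi(s)$ on the central streamline. Put
$$Y=\chi(x)\,\Pi_{\nabla\varphi}\tilde y(s),\qquad\chi\in C_c^\infty(\Delta),\qquad\|Y\|=1.$$
If $\Delta$ is small, then $\|\partial_bY\|\le C$ and
$$[(\gamma+\partial_b+R)^2+N]Y=\alpha\nabla\varphi+Y',\qquad\|Y'\|\le2\varepsilon,$$
for a scalar function $\alpha$. Set
$$w_\omega=e^{ik\varphi+i\omega s}\big(Y+k^{-1}\alpha_1\nabla\varphi+k^{-2}\alpha_2\nabla\varphi\big).$$
We have $Y\cdot\nabla\varphi=0$ and $\nabla\varphi\ne0$. So we can solve algebraically for $\alpha_1$, and then for $\alpha_2$, to obtain
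$$-c^2\mathsf Dw_\omega=e^{ik\varphi+i\omega s}\big(ik^{-1}\alpha+k^{-2}\alpha_3\big).$$
All $\alpha_j$ are smooth, compactly supported and independent of $k$. The gradient of this pressure cancels $\alpha\nabla\varphi$. Hence, uniformly for $\omega$ in bounded sets,
$$P(\gamma-i\omega)w_\omega=e^{ik\varphi+i\omega s}Y'+O(1/k).$$

*Step 3: return to $\mathcal O$.* Let $u_\omega=\Psi_*w_\omega\in C_c^\infty(\mathcal O)$, where $\Psi_*$ sums over preimages. This operation commutes with $P$. Also $\|u_\omega\|_{H^{-1}}\to0$ as $k\to\infty$.

If the streamline is not closed, $\Psi$ is injective for small $\Delta$. Taking $k$ large and $\varepsilon\to0$ gives a singular sequence for every $\omega$.

Suppose that the streamline has minimal period $T$. Wirtinger's inequality applied to $\dot x$ gives $2\pi/T\le\|B\|_\infty$. Average over $\omega$ in a subinterval of $I$ of length $2\pi/T$.

As $\Delta$ shrinks, the number of preimages of a point stays bounded, and distinct preimages satisfy $s-s'\in T(\mathbb Z\setminus0)+o(1)$. So the average of $e^{i\omega(s-s')}$ is $o(1)$. Consequently, uniformly in $F$,
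$$\operatorname{avg}\|\Psi_*(e^{i\omega s}F)\|^2=(1+o(1))\|F\|^2 .$$
For small $\Delta$ and large $k$ we obtain $\operatorname{avg}\|u_\omega\|^2\ge\frac12$ and
$$\operatorname{avg}\big(\|u_\omega\|_X^2+\varepsilon^{-2}\|P(\gamma-i\omega)u_\omega\|^2+\varepsilon^{-2}\|u_\omega\|_{H^{-1}}^2\big)\le C .$$
So for some $\omega_\varepsilon\in I$ the expression in brackets is less than $3C\|u_{\omega_\varepsilon}\|^2$. Normalize, and let $\varepsilon\to0$ along a subsequence on which $\omega_\varepsilon$ converges. Since $P(\sigma)-P(\sigma')$ is $O(|\sigma-\sigma'|)$ from $X$ to $L^2$, the limit is singular. ∎

**Proof of Theorem 3, part 2.** Let $\Gamma$ be the set of points of $\Sigma_K$ that are limits of points of $\Sigma$ over $\mathcal O\setminus K$. It is compact and invariant. It is nonempty, because $\overline{\mathcal O}$ is connected and $K$ is a nonempty proper closed subset.

Streamlines outside $K$ are neither stationary nor closed, so every point of $\Gamma$ is strongly accessible. Apply Lemmas 9 and 10 with $\gamma_\circ=\gamma(\Gamma)$. ∎

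**Proof of Theorem 3, part 4.** By Lemmas 9 and 10 it suffices to show that every $(x,\xi)\in\Sigma_K$ is accessible. This is clear if $b(x)\ne0$.

If $b(x)=0$, the rank condition gives a vector $e$ with $Be\ne0$ and $Be\cdot\xi=0$. After possibly replacing $e$ by $-e$, there are points $x'\in\mathcal O$ tending to $x$ in the direction $e$. Then $b(x')/|b(x')|\to Be/|Be|$. Hence there are $\xi'\to\xi$ with $b(x')\cdot\xi'=0$. ∎

Lemma 10 does not use the ends of the domain. It therefore also shows that the damping in Theorem 1 cannot be dropped.

**Corollary 11.** *Let $\mathcal O$ be bounded and smooth. Let the background be a steady adiabatic Euler flow, tangent to the boundary, smooth on $\overline{\mathcal O}$ and with $\rho,c>0$ there. Let $q,N$ be given by (1). If some streamline in $\mathcal O$ is neither closed nor a point, then $P(-i\omega):X\to X'$ is not Fredholm for any real $\omega$.*

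*Proof.* Apply $\partial_b$ to the momentum equation
$$\partial_bb+2Rb+R^2x=\nabla\phi-\nabla p/\rho,$$
and use $\partial_bp=c^2\partial_b\rho$. This gives $(\partial_b+R)^2b+Nb=0$. So $y=b(x(t))$ is a nonzero bounded solution of (3) along the given streamline, for any $\xi\perp b$. Apply Lemma 10 with $\gamma=0$. ∎

## References

- **[B+]** A.-S. Bonnet-Ben Dhia, J.-F. Mercier, F. Millot, S. Pernet, E. Peynaud, Time-harmonic acoustic scattering in a complex flow: a full coupling between acoustics and hydrodynamics, *Commun. Comput. Phys.* 11 (2012).
- **[BJM]** A. Bensalah, P. Joly, J.-F. Mercier, Mathematical analysis of Goldstein's model for time-harmonic acoustics in flows, *ESAIM: M2AN* 56 (2022), 451–483.
- **[DV]** K. Datchev, A. Vasy, Gluing semiclassical resolvent estimates via propagation of singularities, *IMRN* (2012).
- **[FV]** S. Friedlander, M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, *Phys. Rev. Lett.* 66 (1991).
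- **[GB]** L. Gizon, A. Birch, Time-distance helioseismology: the forward problem for random distributed sources, *Astrophys. J.* 571 (2002).
- **[Ge]** P. Gérard, Microlocal defect measures, *Comm. PDE* 16 (1991).
- **[Ha]** M. Halla, On the treatment of exterior domains for the time-harmonic equations of stellar oscillations, *SIAM J. Math. Anal.* 54 (2022).
- **[HB]** L. Hägg, M. Berggren, On the well-posedness of Galbrun's equation, arXiv:1912.04364.
- **[HH]** M. Halla, T. Hohage, On the well-posedness of the damped time-harmonic Galbrun equation and the equations of stellar oscillations, arXiv:2006.07658.
- **[HLB]** M. Halla, C. Lehrenfeld, T. van Beeck, Hybrid discontinuous Galerkin discretizations for the damped time-harmonic Galbrun's equation, arXiv:2504.09547.
- **[LH]** A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, *Phys. Fluids A* 3 (1991).
- **[LL]** N. Lebovitz, A. Lifschitz, Short wavelength instabilities of rotating, compressible fluid masses, *Proc. R. Soc. A* 438 (1992).
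- **[LV]** Y. Latushkin, M. Vishik, Linear stability in an ideal incompressible fluid, *Comm. Math. Phys.* 233 (2003).
- **[Ra]** J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, *Trans. AMS* 291 (1985).
- **[RV]** M. Ribarič, I. Vidav, Analytic properties of the inverse $A(z)^{-1}$ of an analytic linear operator valued function $A(z)$, *Arch. Rational Mech. Anal.* 32 (1969).
- **[Sh]** R. Shvydkoy, The essential spectrum of advective equations, arXiv:math-ph/0412019.
- **[Vi]** M. Vishik, Spectrum of small oscillations of an ideal fluid and Lyapunov exponents, *J. Math. Pures Appl.* 75 (1996).
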